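# A short proof that HOD can compute every successor cardinal incorrectly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cummings, Friedman and Golshani proved that if GCH holds and $\kappa$ is $\kappa^{+3}$-supercompact, then in some generic extension $\kappa$ is inaccessible and $(\alpha^+)^{\mathrm{HOD}}<\alpha^+$ for every infinite cardinal $\alpha<\kappa$. We give a short, self-contained proof from a weaker hypothesis and without GCH. The conditions of our main forcing are pairs consisting of a finite chain and an open set. A counting argument controls HOD, so no projected forcing is needed.

## 1. Introduction

We prove the following. Throughout, "inaccessible" means strongly inaccessible.

**Theorem.** *Let $\kappa$ be $2^{(\kappa^+)}$-supercompact. There is a set-generic extension $W$ of $V$ in which $\kappa$ is inaccessible and $(\alpha^+)^{\mathrm{HOD}}<\alpha^+$ for every infinite cardinal $\alpha<\kappa$. Moreover, $W_\kappa$ is a model of ZFC in which $(\alpha^+)^{\mathrm{HOD}}<\alpha^+$ for every infinite cardinal $\alpha$.*

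Under GCH the hypothesis is $\kappa^{++}$-supercompactness, so this includes the main theorem of [CFG].

### Previous results

Dobrinen and Friedman [DF] obtained $(\alpha^+)^{\mathrm{HOD}}<\alpha^+$ for all regular $\alpha$. Cummings, Friedman and Golshani [CFG] proved the conclusion of the Theorem from GCH and a $\kappa^{+3}$-supercompact $\kappa$. Later work obtains stronger conclusions with more machinery.

- Gitik and Merimovich [GM] make every uncountable regular cardinal measurable in HOD. Their deduction is short, but it rests on supercompact extender-based Magidor–Radin forcing [Me] and assumes supercompactness up to a measurable cardinal.
- Ben-Neria and Unger [BU] make every uncountable regular $\theta$ be $\theta^+$-supercompact in HOD. They also develop homogeneous nonstationary-support iterations of Prikry-type forcings, a method recently extended in [JKP].
- Blue, Larson and Sargsyan [BLS] make every uncountable regular cardinal $\omega$-strongly measurable in HOD, from less consistency strength than a Woodin limit of Woodin cardinals. They force over an inner model of a determinacy model and use descriptive inner model theory. In view of their result, we claim no new consistency bound.

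### What is new

The contribution is a simpler proof. We keep the plan of [CFG]: add a club of cardinals whose successors are collapsed, then collapse the gaps. The following parts of their argument are eliminated.

1. **The intermediate model.** Both [CFG] and [GM] place HOD inside the extension by a second, projected forcing. In [CFG] this requires a second Prikry lemma, a cardinal preservation theorem and a weak projection theorem. We instead observe that a definable function on $\alpha$ has only $|\alpha\times[\alpha]^{<\omega}|=\alpha$ possible values (Lemma 8).
2. **The apparatus of measure sequences.** Our conditions are ordered by two inclusions. We need no hierarchy of good measure sequences, no type-changing maps in the ordering, and no factorization lemma. Homogeneity then has a brief proof (Lemma 5).
3. **The preservation and iteration theory.** We prove directly that $\kappa$ stays inaccessible, and never determine which smaller cardinals survive. The last step is a product, so no theorem on homogeneous iterations is needed.

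The main forcing is a presentation of supercompact Radin forcing, which is due to Foreman and Woodin [FW], following Radin [R]. Coherent sequences and repeat points come from [Mi] and [R], and Krueger [K] used coherent sequences of supercompactness measures. The three-set argument in Lemma 3 is standard for Radin forcing (see [G]). Lemma 5 has counterparts in [CFG] and [GM].

We assume no result from these papers. Beyond the basics of forcing and elementary embeddings, we use two textbook facts [J], both only in Section 5.

- **Easton's lemma.** Suppose $|P|\le\nu$, where $\nu$ is infinite, and descending sequences in $Q$ of length at most $\nu$ have lower bounds. Then every function $\nu\to\mathrm{Ord}$ in a $P\times Q$-extension lies in the corresponding $P$-extension.
- **Weak homogeneity.** In a weakly homogeneous forcing, the trivial condition decides every statement with ground-model parameters.

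## 2. Measures

Put $\lambda=\kappa^+$. Fix $j:V\to M$ with critical point $\kappa$ such that $M$ is closed under $2^\lambda$-sequences.

A *point* is a set $x$ of ordinals whose order type is $\alpha^+$ for some inaccessible $\alpha$. We write $\kappa_x=\alpha$. In particular, $\lambda$ is a point. For points $x,y$ put
$$y\prec x\iff y\subseteq x\text{ and }\kappa_y<\kappa_x,\qquad\qquad X_x=\{y:y\prec x\}.$$
The words "below", "above" and "least", applied to points, refer to $\prec$. Since $(\alpha^+)^{<\alpha}=\alpha^+$ for inaccessible $\alpha$,
$$|X_x|\le\kappa_x^+,\qquad\text{and}\qquad \kappa_x^+<\kappa_w\ \text{ whenever }x\prec w.\tag{1}$$

A *measure at $x$* is a $\kappa_x$-complete ultrafilter $U$ on $X_x$ with the following two properties.

- *Fineness.* If $a\subseteq x$ and $|a|<\kappa_x$, then almost every $y$ satisfies $a\subseteq y$ and $|a|<\kappa_y$. In particular, each $w\prec x$ is below almost every $y$.
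- *Normality.* If $A_r\in U$ for each finite $r\subseteq X_x$, then almost every $y$ belongs to $A_r$ for all finite $r\subseteq X_y$.

Normality has two familiar consequences.

**(N1)** If $r_y$ is a finite subset of $X_y$ for almost every $y$, then $r_y$ is constant almost everywhere.

**(N2)** Given sets $A_y$ for almost every $y$, there is $B\subseteq X_x$ such that $A_y\cap X_y=B\cap X_y$ for almost every $y$.

If (N1) failed, normality applied to the sets $\{y:r_y\ne r\}$ would give a contradiction. For (N2), let $B=\{z\prec x:z\in A_y\text{ for almost every }y\}$ and apply normality to the sets $\{y:z\in A_y\leftrightarrow z\in B\}$.

We shall attach to each point $x$ with $\kappa_x\le\kappa$ a possibly empty sequence $\vec U^x$ of measures at $x$. A set $A$ is *large at $x$* if $A\cap X_x$ belongs to every measure on $\vec U^x$. It is *positive at $x$* if $A\cap X_x$ belongs to at least one of them. For any measure $U$ at $x$, let
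$$\partial U=\{A\subseteq X_x: A\text{ is large at }y\text{ for $U$-almost every }y\}.$$
A sequence $\langle U_\xi:\xi<\theta\rangle$ of measures at $x$ is *coherent* if
$$\partial U_\xi=\bigcap_{\eta<\xi}U_\eta\qquad\text{for all }\xi<\theta,$$
where the empty intersection is $\mathcal P(X_x)$. This notion depends only on the sequences attached to points below $x$.

**Lemma 1.** *The sequences can be chosen so that the following hold.*

*(a) Each $\vec U^x$ is coherent.*

*(b) If $\kappa_x=\kappa_{x'}$, then the order isomorphism $e:x\to x'$, acting on points by $y\mapsto e[y]$, carries $\vec U^x$ to $\vec U^{x'}$.*

*(c) Let $F$ be the family of subsets of $X_\lambda$ that are large at $\lambda$. There is a measure $U^*$ at $\lambda$ with $\partial U^*=F\subseteq U^*$.*

*Proof.* Proceed by recursion on inaccessible $\alpha<\kappa$. Consider the coherent sequences at the point $\alpha^+$ in which no term includes the intersection of the earlier terms. The terms of such a sequence are distinct, so by Zorn's lemma there is one that is maximal under end-extension. Take it as $\vec U^{\alpha^+}$, and copy it by order isomorphisms to all $x$ with $\kappa_x=\alpha$. Restrictions of order isomorphisms are order isomorphisms, so (b) below $\alpha$ shows that the copies are coherent.

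Applying $j$ gives such an assignment in $M$ up to $j(\kappa)$, which agrees with ours below $\kappa$. Let $\vec U^\lambda$ be the sequence it attaches to $\lambda$, and copy it as before. The model $M$ contains $X_\lambda$, its subsets, and all $\lambda$-sequences of its subsets. Hence being a measure at $\lambda$, and the operation $\partial$ on such measures, are absolute between $M$ and $V$. This gives (a) and (b).

In $M$, the set $j[\lambda]$ is a point below $j(\lambda)$. Thus
$$U^*=\{A\subseteq X_\lambda:j[\lambda]\in j(A)\}$$
is a $\kappa$-complete ultrafilter. It is fine because $j(a)=j[a]$ for $a\subseteq\lambda$ of size less than $\kappa$. It is normal because the points below $j[\lambda]$ are exactly the sets $j[y]=j(y)$ for $y\prec\lambda$. It belongs to $M$ because $|U^*|\le2^\lambda$.

The order isomorphism $j\restriction\lambda$ carries each $A\subseteq X_\lambda$ onto $j(A)\cap X_{j[\lambda]}$. By (b) in $M$,
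$$A\in\partial U^*\iff M\models\text{“$j(A)$ is large at $j[\lambda]$”}\iff A\in F.$$
So appending $U^*$ to $\vec U^\lambda$ gives a coherent sequence in $M$. The maximality of $\vec U^\lambda$ in $M$ implies $F\subseteq U^*$. ∎

The embedding will not be used again.

Let $X=X_\lambda\cup\{\lambda\}$. Call $A\subseteq X$ *open* if it is large at each of its members. This defines a topology on $X$. For $A\subseteq X$ put
$$A^\circ=\{x\in A:A\text{ is large at }x\}.$$

**Lemma 2.** *The set $A^\circ$ is open.*

*Proof.* Let $x\in A^\circ$ and let $U$ be on $\vec U^x$. Then $A\cap X_x\in U$, and by coherence $A\cap X_x\in\partial U$. Together these say that $A^\circ\cap X_x\in U$. ∎

## 3. The forcing

A *stem* is a finite $\prec$-chain $s\subseteq X$ with $\lambda\in s$. A condition of $\mathbb P$ is a pair $(s,A)$, where $s$ is a stem and $A\supseteq s$ is open. The order is
$$(t,B)\le(s,A)\iff t\supseteq s\text{ and }B\subseteq A.$$
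The following facts are immediate from Lemma 2, the definitions and fineness.

**(P1)** If $s$ is a stem, $s\subseteq A\subseteq X$, and $A$ is large at each member of $s$, then $(s,A^\circ)$ is a condition.

**(P2)** Conditions $(s,A)$ and $(t,B)$ are compatible if $s\cup t$ is a chain contained in $A\cap B$. In particular, conditions with the same stem are compatible.

**(P3)** Let $(s,A)$ be a condition and $x\in s$. The set of $y\in A\cap X_x$ with $s\cap X_x\subseteq X_y$ is large at $x$. For each such $y$, the pair $(s\cup\{y\},A)$ is a condition extending $(s,A)$.

Write $s\Vdash^*\varphi$ if $s$ is a stem and some condition $(s,A)$ forces $\varphi$. By (P2), we never have both $s\Vdash^*\varphi$ and $s\Vdash^*\neg\varphi$.

**Lemma 3 (Prikry property).** *For every stem $s$ and sentence $\varphi$, either $s\Vdash^*\varphi$ or $s\Vdash^*\neg\varphi$.*

*Proof.* We first prove the following for all stems $s$ and sentences $\varphi$.

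**Claim.** *If $x\in s$ and $\{y\prec x:s\cup\{y\}\Vdash^*\varphi\}$ is positive at $x$, then $s\Vdash^*\varphi$.*

Write $\vec U^x=\langle U_\eta:\eta<\theta\rangle$, and suppose the given set belongs to $U_\xi$. For each $y$ in it, choose a condition $(s\cup\{y\},A_y)$ forcing $\varphi$. By fineness and (N2), there are a set $Y\in U_\xi$ of such $y$ and a set $B\subseteq X_x$ with
$$s\cap X_x\subseteq X_y\quad\text{and}\quad A_y\cap X_y=B\cap X_y\qquad\text{for all }y\in Y.$$
Let $Z=\{z\prec x:Y\text{ is positive at }z\}$.

Since $A_y$ is large at $y$, we have $B\in\partial U_\xi$, so $B\in U_\eta$ for $\eta<\xi$. For $\eta>\xi$, coherence gives $X_x\setminus Y\notin\partial U_\eta$, which means that $Z\in U_\eta$. Thus $B\cup Y\cup Z$ is large at $x$.

Let $A$ be the set of $z\in X$ such that

(i) if $z\prec x$, then $z\in B\cup Y\cup Z$; and

(ii) $z\in A_y$ for every $y\in Y$ below $z$.

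Then $s\subseteq A$, and $A$ is large at every $w\in s$:

- If $w\prec x$, then $w$ is below all of $Y$, so $A\cap X_w\supseteq B\cap X_w=A_y\cap X_w$ for any $y\in Y$.
- If $w=x$, use the largeness of $B\cup Y\cup Z$ for (i), and normality for (ii).
- If $x\prec w$, use fineness for (i), and completeness together with (1) for (ii).

So $(s,A^\circ)$ is a condition. To see that it forces $\varphi$, we show that each $(t,D)\le(s,A^\circ)$ is compatible with some $(s\cup\{y\},A_y)$.

Let $z$ be the least member of $t\setminus B$. Since $x\notin B$, we have $z\preceq x$. If $z\in Y$, put $y=z$. Otherwise $z=x$ or $z\in Z$, so $Y$ is positive at $z$. In that case use (P3) to choose $y\in Y\cap D\cap X_z$ above all members of $t\cap X_z$.

In both cases $t\cup\{y\}$ is a chain contained in $D$. Its members below $y$ lie in $B\cap X_y\subseteq A_y$, and its members above $y$ lie in $A_y$ by (ii). Also $y\in A_y$. Now (P2) proves the Claim.

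Call a stem $t$ *undecided* if neither $t\Vdash^*\varphi$ nor $t\Vdash^*\neg\varphi$. By (P3) and the Claim for $\varphi$ and $\neg\varphi$, if $t$ is undecided and $x\in t$, then
$$\{y\prec x:t\cup\{y\}\text{ is an undecided stem}\}\text{ is large at }x.\tag{2}$$

Suppose $s$ is undecided. Let $E$ be the set of $y\in X$ such that, for every finite $r\subseteq X_y$, if $s\cup r$ is an undecided stem then so is $s\cup r\cup\{y\}$. Clearly $s\subseteq E$. By (2) and normality, $E$ is large at each member of $s$.

Every stem $t$ with $s\subseteq t\subseteq E$ is undecided, as one sees by adding the points of $t\setminus s$ in increasing order. So no extension of the condition $(s,E^\circ)$ decides $\varphi$, which is impossible. ∎

Let $\Phi$ be a set of sentences. A condition $(s,B)$ *localizes $\Phi$ at $x$* if $x\in s$ and, for all $\varphi\in\Phi$ and $(t,D)\le(s,B)$,
$$(t,D)\Vdash\varphi\quad\Longrightarrow\quad s\cup(t\cap X_x)\Vdash^*\varphi .$$

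**Lemma 4.** *If $(s,A)$ is a condition, $x\in s$ and $|\Phi|\le\kappa_x^+$, then some extension of $(s,A)$ with stem $s$ localizes $\Phi$ at $x$.*

*Proof.* For each stem $r$ with $s\subseteq r\subseteq s\cup X_x$ and each $\varphi\in\Phi$, use Lemma 3 to choose $(r,A_{r,\varphi})$ deciding $\varphi$. Let
$$B=A\cap\bigcap_{r,\varphi}(X_x\cup A_{r,\varphi}).$$
This set contains $s$ and agrees with $A$ on $X_x$. By (1) and completeness, it is also large at the members of $s$ above $x$. So $(s,B^\circ)$ is a condition extending $(s,A)$.

Suppose $(t,D)\le(s,B^\circ)$ forces $\varphi\in\Phi$, and put $r=s\cup(t\cap X_x)$. Then $r\subseteq t\subseteq A_{r,\varphi}$. So $(r,A_{r,\varphi})$ is compatible with $(t,D)$, and therefore forces $\varphi$. ∎

For a set $r$ of points, write $\bar r=\{\kappa_x:x\in r\}$. Given a generic $G\subseteq\mathbb P$, let $\Gamma$ be the union of the stems of its conditions, and let
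$$C=\bar\Gamma\cap\kappa.$$
Then $\Gamma$ is a chain, and $\Gamma\subseteq A$ for every $(s,A)\in G$. Let $\dot C$ be the canonical name for $C$.

**Lemma 5.** *Let $\varphi$ be a sentence whose only parameters are $\dot C$ and ordinals. If $\bar s=\bar t$, then we cannot have both $s\Vdash^*\varphi$ and $t\Vdash^*\neg\varphi$.*

*Proof.* Let $(s,A)$ and $(t,B)$ be conditions with $\bar s=\bar t$. Write $s=\{x_0\prec\dots\prec x_n\}$ and $t=\{y_0\prec\dots\prec y_n\}$, and let $e_i:x_i\to y_i$ be the order isomorphism. By Lemma 1(b), the map $z\mapsto e_i[z]$ is a homeomorphism between the open sets $\{z:z\preceq x_i\}$ and $\{z:z\preceq y_i\}$. It is also a $\prec$-isomorphism and preserves $\kappa_z$.

Let $D_i$ be the set of $z\preceq x_i$ such that
$$z\in A,\qquad e_i[z]\in B,\qquad\text{and, if }i>0,\quad x_{i-1}\prec z\ \text{ and }\ y_{i-1}\prec e_i[z].$$
Let $E_i=\{e_i[z]:z\in D_i\}$. Sets of the form $\{z\in X:w\prec z\}$ are open by fineness. Hence $D_i$ and $E_i$ are open, and they contain $x_i$ and $y_i$ respectively. For $i<k$, all of $D_i$ lies below all of $D_k$, and likewise for $E_i$ and $E_k$.

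The maps therefore combine into a homeomorphism $e$ from $D=\bigcup_iD_i$ onto $E=\bigcup_iE_i$. It is a $\prec$-isomorphism, preserves $\kappa_z$, and sends $s$ to $t$. Thus $(r,O)\mapsto(e[r],e[O])$ is an isomorphism from $\mathbb P$ below $(s,D)$ onto $\mathbb P$ below $(t,E)$, and it preserves $\bar r$.

Corresponding generic filters give the same extension and the same $C$. Since $(s,D)\le(s,A)$ and $(t,E)\le(t,B)$, the original conditions cannot decide $\varphi$ in opposite ways. ∎

## 4. The generic club

Fix a generic $G\subseteq\mathbb P$, with $\Gamma$ and $C$ as above.

**Lemma 6.** *The set $C$ is closed and unbounded in $\kappa$. If $\alpha<\kappa$ is a limit point of $C$, then $(\alpha^+)^V$ has cardinality $|\alpha|$ in $V[G]$.*

*Proof.* Since $F\subseteq U^*$, each set in $F$ contains points $y$ with $\kappa_y$ arbitrarily large below $\kappa$. By (P3) and density, $C$ is unbounded.

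Let $\alpha<\kappa$ be a limit point of $C$, and let $x$ be the least member of $\Gamma$ with $\kappa_x\ge\alpha$. We show that
$$\text{every }B\in V\text{ that is large at }x\text{ meets }\Gamma\cap X_x.\tag{3}$$
Given a condition $(s,A)$ with $x\in s$, let $\delta=\max(\{0\}\cup(\bar s\cap\kappa_x))$. Obtain $A'$ from $A$ by deleting all $y\notin B$ with $\delta<\kappa_y<\kappa_x$. Then $s\subseteq A'$, and $A'$ is large at each $w\in s$. Indeed, if $w\prec x$, nothing in $X_w$ was deleted. If $w=x$, use the largeness of $B$. If $x\prec w$, use fineness.

By density, some such $(s,(A')^\circ)$ belongs to $G$. For this condition $\delta<\alpha$, by the minimality of $x$. Choose $y\in\Gamma$ with $\delta<\kappa_y<\alpha$. Then $y\in A'$, so $y\in B$. This proves (3).

If $\kappa_x>\alpha$, then (3) applied to $\{y\prec x:\kappa_y>\alpha\}$ contradicts the choice of $x$. So $\alpha=\kappa_x\in C$.

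Applying (3) to $\{y\prec x:\xi\in y\}$ for each $\xi\in x$ gives $x=\bigcup(\Gamma\cap X_x)$. The map $y\mapsto\kappa_y$ is injective on $\Gamma$, so this is a union of at most $|\alpha|$ sets, each of order type less than $\alpha$. Since $x$ has order type $(\alpha^+)^V$, the lemma follows. ∎

**Lemma 7.** *The cardinal $\kappa$ is inaccessible in $V[G]$.*

*Proof. Regularity.* Let $\gamma<\kappa$, and let $\dot f$ be a name that every condition forces to be a function from $\gamma$ to $\kappa$. Suppose $(s,A)$ forces that $\dot f$ is cofinal.

For $U^*$-almost every $y$, we have $\gamma<\kappa_y$, $s\cap X_\lambda\subseteq X_y$, and $(s\cup\{y\},A)\le(s,A)$. Apply Lemma 4 to this extension to localize at $y$ the sentences "$\dot f(i)>\kappa_y$" for $i<\gamma$. Some further extension forces one of these sentences. We therefore obtain $i_y<\gamma$, a finite $r_y\subseteq X_y$, and a condition
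$$p_y=(r_y\cup\{y,\lambda\},A_y)\quad\text{with}\quad p_y\Vdash\dot f(i_y)>\kappa_y.$$
By completeness, (N1) and (N2), there are $Y\in U^*$, $i$, $r$ and $B\subseteq X_\lambda$ such that
$$i_y=i,\qquad r_y=r,\qquad A_y\cap X_y=B\cap X_y\qquad\text{for all }y\in Y.$$
It follows that $B$ contains $r$, is large at each member of $r$, and belongs to $\partial U^*=F$. So $(r\cup\{\lambda\},(B\cup\{\lambda\})^\circ)$ is a condition. Extend it to a condition $(t,D)$ forcing $\dot f(i)=\beta$ for some $\beta<\kappa$.

Since $F\subseteq U^*$, we can choose $y\in Y\cap D$ with $\kappa_y>\beta$ and $t\cap X_\lambda\subseteq X_y$. Then $t\cap X_\lambda\subseteq B\cap X_y\subseteq A_y$. By (P2), $(t,D)$ is compatible with $p_y$, a contradiction.

*Strong limit.* Fix $x\in\Gamma\setminus\{\lambda\}$. For each $a\subseteq\kappa_x$ in $V[G]$, choose a name $\dot a$. By Lemma 4 and density, choose $(s_a,B_a)\in G$ localizing at $x$ the sentences "$\xi\in\dot a$" and "$\xi\notin\dot a$" for $\xi<\kappa_x$. The set
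$$R_a=\{(r,\xi)\in[X_x]^{<\omega}\times\kappa_x:\ s_a\cup r\Vdash^*\xi\in\dot a\}$$
belongs to $V$.

Suppose $\xi\in a\setminus b$. Take $(t,D)\in G$ below $(s_a,B_a)$ and $(s_b,B_b)$ that forces $\xi\in\dot a\setminus\dot b$. By localization, $(t\cap X_x,\xi)\in R_a\setminus R_b$.

So $a\mapsto R_a$ injects $\mathcal P(\kappa_x)^{V[G]}$ into $\mathcal P([X_x]^{<\omega}\times\kappa_x)^V$, which has size less than $\kappa$. Since $C$ is unbounded, $\kappa$ is a strong limit. ∎

The next lemma replaces the projected forcing of [CFG].

**Lemma 8.** *Let $\alpha\in C$. In $V[G]$, no function from $\alpha$ onto $(\alpha^+)^V$ is definable from $C$ and ordinals.*

*Proof.* Let $x\in\Gamma$ have $\kappa_x=\alpha$. Suppose the graph of $f:\alpha\to(\alpha^+)^V$ is defined by $\psi(\xi,\eta,C)$, with ordinal parameters suppressed. For $\xi<\alpha$ and $\eta<(\alpha^+)^V$, let $\varphi_{\xi,\eta}$ be the sentence
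$$\text{“$\eta$ is the unique ordinal such that $\psi(\xi,\eta,\dot C)$”.}$$
By Lemma 4 and density, some $(s,B)\in G$ localizes all these sentences at $x$. Hence the range of $f$ is contained in the ground-model set
$$T=\{\eta<(\alpha^+)^V:\ s\cup r\Vdash^*\varphi_{\xi,\eta}\text{ for some }\xi<\alpha\text{ and finite }r\subseteq X_x\}.$$

For $\eta\ne\eta'$, the sentences $\varphi_{\xi,\eta}$ and $\varphi_{\xi,\eta'}$ contradict each other. So by Lemma 5, the ordinal $\eta$ in the definition of $T$ is determined by the pair
$$(\xi,\bar r)\in\alpha\times[\alpha]^{<\omega}.$$
Thus $|T|\le\alpha$ in $V$, and $f$ is not onto. ∎

## 5. Proof of the Theorem

Work in $V[G]$. Define an increasing continuous sequence of cardinals $\langle c_i:i<\kappa\rangle$, starting with $c_0=0$, as follows. Given $c_i$, let $\mu_i$ be the least infinite cardinal above $c_i$, and put
$$\gamma_i=\min(C\setminus\mu_i),\qquad c_{i+1}=2^{|\gamma_i|}.$$
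Thus $\mu_0=\omega$, and $\mu_i=c_i^+$ for $i>0$. By Lemma 7, the sequence stays below $\kappa$ and is cofinal in $\kappa$. Since $c_i<\gamma_i<c_{i+1}$, each $c_i$ with $i$ a limit ordinal is a limit point of $C$. Also $c_{i+1}^{\mu_i}=c_{i+1}$.

Let $\mathbb Q$ be the full-support product
$$\mathbb Q=\prod_{i<\kappa}\mathrm{Col}(\mu_i,c_{i+1}),$$
where $\mathrm{Col}(\mu,\nu)$ consists of the partial functions from $\mu$ to $\nu$ of size less than $\mu$. Let $H$ be $\mathbb Q$-generic over $V[G]$, and put $W=V[G][H]$.

**Inaccessibility.** Fix $i<\kappa$. The product of the factors with index at most $i$ has size at most $c_{i+1}^{\mu_i}=c_{i+1}$. In the product of the remaining factors, descending sequences of length at most $c_{i+1}$ have lower bounds. By Easton's lemma, all functions $c_{i+1}\to\mathrm{Ord}$ in $W$ lie in the extension of $V[G]$ by the first product. That forcing has size less than $\kappa$, so it keeps $\kappa$ inaccessible. As $i$ was arbitrary, $\kappa$ is inaccessible in $W$.

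**Definability.** Each factor of $\mathbb Q$ is weakly homogeneous, so $\mathbb Q$ is too, by acting coordinatewise. Moreover, $\mathbb Q$ is definable from $C$ in $V[G]$. Consequently,

$(*)$ every function from an ordinal to the ordinals that lies in $\mathrm{HOD}^W$ belongs to $V[G]$ and is definable there from $C$ and ordinals.

**Successors.** Let $\alpha<\kappa$ be an infinite cardinal of $W$, and let $i$ be least with $\alpha\le c_i$. Then $i>0$.

If $i$ is a limit ordinal, then $\alpha=c_i$ is a limit point of $C$, and so belongs to $C$. We get
$$(\alpha^+)^{\mathrm{HOD}^W}\le(\alpha^+)^V<(\alpha^+)^W.$$
The first inequality follows from $(*)$ and Lemma 8, and the second from Lemma 6.

If $i=k+1$, then $\mu_k\le\alpha\le c_{k+1}$. Since $H$ collapses $c_{k+1}$ to cardinality at most $\mu_k$, we have $\alpha=\mu_k$. By $(*)$,
$$(\alpha^+)^{\mathrm{HOD}^W}\le(\alpha^+)^{V[G]}\le c_{k+1}<(\alpha^+)^W.$$

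Finally, $W_\kappa\models\mathrm{ZFC}$ because $\kappa$ is inaccessible in $W$, and its cardinals are the cardinals of $W$ below $\kappa$. Since $W_\kappa$ is ordinal definable in $W$, we have $\mathrm{HOD}^{W_\kappa}\subseteq\mathrm{HOD}^W$. So $W_\kappa$ satisfies $(\alpha^+)^{\mathrm{HOD}}<\alpha^+$ for every infinite cardinal $\alpha$. ∎

## References

[BLS] D. Blue, P. Larson and G. Sargsyan, *The failure of square at all uncountable cardinals is weaker than a Woodin limit of Woodin cardinals*, arXiv:2602.13077.

[BU] O. Ben-Neria and S. Unger, *Homogeneous changes in cofinalities with applications to HOD*, J. Math. Log. 17 (2017), 1750007.

[CFG] J. Cummings, S. D. Friedman and M. Golshani, *Collapsing the cardinals of HOD*, J. Math. Log. 15 (2015), 1550007; arXiv:1601.03482.

[DF] N. Dobrinen and S. D. Friedman, *Homogeneous iteration and measure one covering relative to HOD*, Arch. Math. Logic 47 (2008), 711–718.

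[FW] M. Foreman and W. H. Woodin, *The generalized continuum hypothesis can fail everywhere*, Ann. of Math. 133 (1991), 1–35.

[G] M. Gitik, *Prikry-type forcings*, in Handbook of Set Theory, Springer, 2010.

[GM] M. Gitik and C. Merimovich, *Some applications of supercompact extender based forcings to HOD*, arXiv:1608.00356.

[J] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

[JKP] H. Jakob, E. Kaplan and A. Poveda, *HOD-supercompactness and the optimality of Woodin's HOD dichotomy*, arXiv:2611.37205.

[K] J. Krueger, *Strong compactness and stationary sets*, J. Symbolic Logic 70 (2005), 767–777.

[Me] C. Merimovich, *Supercompact extender based Magidor–Radin forcing*, arXiv:1608.00518.

[Mi] W. Mitchell, *How weak is a closed unbounded ultrafilter?*, in Logic Colloquium '80, North-Holland, 1982.

[R] L. B. Radin, *Adding closed cofinal sequences to large cardinals*, Ann. Math. Logic 22 (1982), 243–261.
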